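\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\newcommand{\der}{\,\textup{d}}

\title{Self-similar profiles for non-spherical clusters:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a coagulation model in which every particle has a volume and a surface area, and in which fusion drives the particles towards a spherical shape. Cristian and Vel\'azquez proved that, if the fusion rate grows with the area, the model has self-similar profiles of any prescribed total volume with all moments finite. We give a short proof of this theorem which involves no evolution problem. Approximate profiles are obtained from the fixed points of an explicit map on the probability measures on a rectangle. All moments in the area are then bounded at once, because coagulation averages the ratio of area to volume. The fusion rate only has to be continuous and bounded below by a power law. The same construction gives profiles in the two other regimes treated by these authors.
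\end{abstract}

\tableofcontents

\section{Introduction}

Smoluchowski's equation records only the size of a cluster, so it cannot tell a compact droplet from a ramified aggregate. A model that also records the surface area was proposed by Koch and Friedlander \cite{KF} and analysed by Cristian and Vel\'azquez \cite{CV}. The density $f$ of particles with area $a$ and volume $v$ solves
\begin{equation}\label{model}
\partial_t f+\partial_a\big[r(a,v)(c_0v^{2/3}-a)f\big]=\mathbb K[f],\qquad c_0:=(36\pi)^{1/3}.
\end{equation}
With $\eta=(a,v)$, the coagulation operator acts on test functions by
\[
\langle\mathbb K[f],\varphi\rangle:=\frac12\iint K(\eta,\eta')\big[\varphi(\eta+\eta')-\varphi(\eta)-\varphi(\eta')\big]f(\textup{d}\eta)f(\textup{d}\eta').
\]
Thus areas and volumes add up in a collision. Between collisions, fusion relaxes the area at rate $r$ towards $c_0v^{2/3}$, the area of a ball of volume $v$. Only particles with $a\ge c_0v^{2/3}$ are admissible. We are interested in solutions of the form
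\begin{equation}\label{scale}
f(a,v,t)=(1+t)^{-\frac83\xi}\,g\big((1+t)^{-\frac23\xi}a,\,(1+t)^{-\xi}v\big),\qquad \xi=\frac1{1-\gamma},
\end{equation}
where $\gamma$ is the degree of homogeneity of $K$. The main theorem of \cite{CV}, Theorem 2.3 there, asserts that such profiles $g$ exist when $r$ grows with the area. Our purpose is to prove it by a short and self-contained argument.

\subsubsection*{Assumptions on the coagulation kernel}

Throughout, $K$ is continuous on $(0,\infty)^4$, satisfies $K(\eta,\eta')=K(\eta',\eta)$, and
\begin{equation}\label{Kbound}
K_1\big(v^{-\alpha}v'^{\beta}+v^{\beta}v'^{-\alpha}\big)\le K(\eta,\eta')\le K_0\big(v^{-\alpha}v'^{\beta}+v^{\beta}v'^{-\alpha}\big),
\end{equation}
where $K_0,K_1>0$, $0\le\alpha\le\beta<1$ and $\gamma:=\beta-\alpha$. The main case is $\alpha>0$.

\subsubsection*{Assumptions on the fusion kernel}

Throughout, $r$ is continuous on $(0,\infty)^2$ and, for some $R_0>0$ and $\mu,\sigma\in\mathbb R$,
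\begin{equation}\label{rbound}
r(a,v)\ge R_0a^\mu v^\sigma,\qquad \tfrac23\mu+\sigma=\gamma-1.
\end{equation}
In \cite{CV} it is also required that $r$ be of class $C^1$, obey a matching upper bound, and satisfy two differential inequalities in $a$. We need none of these conditions. It is further assumed there that $K$ and $r$ are homogeneous of degrees $\gamma$ and $\gamma-1$ under $(a,v)\mapsto(\ell^{2/3}a,\ell v)$. Homogeneity is what turns a profile into a solution (\ref{scale}) of (\ref{model}), but we do not use it to construct the profile.

\subsubsection*{Physical interpretation of the results}

Pick a unit of volume at random and follow the particle containing it. Collisions replace the ratio $a/v$ of this particle by a weighted mean of two such ratios, so they cannot increase the average of a convex function of $a/v$. The rescaling (\ref{scale}) increases $a/v$ at the constant relative rate $\frac13$, and fusion decreases it. If $\mu>0$, fusion wins for all particles that are far enough from being spherical. This balance is the entire mechanism behind the estimates for the area.

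\subsubsection*{Self-similar profiles in the mathematical literature}

For the one-dimensional equation, self-similar profiles for general kernels were constructed by Escobedo, Mischler and Rodriguez Ricard \cite{EMR} and by Fournier and Lauren\c cot \cite{FL}. The usual method is to find a compact convex set that is invariant under a regularized evolution, and to deduce that it contains a steady state.

The proof in \cite{CV}, the only earlier one that we know for (\ref{model}), follows this method. It solves an evolution problem with three truncation parameters along characteristics. It proves weak continuity of the semigroup by means of a dual equation with a mollified kernel, and then finds an invariant set. The higher moments require a second construction, in a family of weighted spaces, and a further limit. The companion paper \cite{CV2} deals with very fast and very slow fusion on bounded time intervals.

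Our proof avoids each of these steps. Several of its ingredients are known.
\begin{itemize}
\item Working with the distribution of volume, seen as the law of a tagged particle, is the mass flow formulation of \cite{Bab,EW,DFT}.
\item Invariant laws of nonlinear Markov chains are commonly found by a fixed point theorem, see \cite{Kol,Neu}.
\item Our bounds for the powers of $v$ are stationary versions of those in \cite{EMR,FL,EM}, which are also used in \cite{CV}.
\item Subadditive weights are a standard tool for coagulation \cite{Nor}. Convex functions of the ratio of two additive quantities, momentum and mass, appear in the kinetic theory of coalescence \cite{ELM}.
\item From \cite{CV} we take the splitting at $a=2c_0v^{2/3}$ and, in Section \ref{other}, the use of the test functions $a^n$.
\end{itemize}
What we add is the use of the powers of $a/v$ for (\ref{model}), together with a compactly supported stationary approximation that respects both their convexity inequality and the isoperimetric constraint.

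\subsection{Notations and plan of the paper}

We write $M_{n,k}(g):=\int a^nv^k\,g(\textup{d}\eta)$. In double integrals, $\textup{d}m$ and $\textup{d}m'$ stand for $m(\textup{d}x)$ and $m(\textup{d}x')$. The symbol $\lesssim$ denotes an inequality up to a constant. This constant may depend on the data and on the order of the moment considered, but never on the truncation parameter $R$.

We write $\mathcal P(X)$ for the probability measures on $X$, with the topology of weak convergence. If $X$ is a compact metric space, then $\mathcal P(X)$ is convex, compact and metrizable. We use two classical theorems: a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point (Schauder--Tychonoff), and a tight sequence of probability measures has a weakly convergent subsequence (Prokhorov).

\subsubsection*{Structure of the paper}

Section \ref{setting} contains the definitions and the statements. Section \ref{main} contains the complete proof of the main theorem. Section \ref{other}, which is not needed for that proof, treats the cases $\alpha=0$ and $\mu\le0$. The results of \cite{CV} on ramification concern the time-dependent problem and are not discussed here.

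\section{Setting and main results}\label{setting}

Let $\mathcal M_+^I$ be the set of non-negative Radon measures on $(0,\infty)^2$ that give no mass to $\{a<c_0v^{2/3}\}$. We use the notion of solution of \cite[Definition 2.2]{CV}.

\begin{defi}\label{def}
Let $\alpha>0$. A measure $g\in\mathcal M_+^I$ is a \emph{self-similar profile} if $M_{0,-\alpha}(g)+M_{0,\beta}(g)<\infty$ and, for all $\varphi\in C^1_c((0,\infty)^2)$,
\begin{equation}\label{profile}
\int\Big[\tfrac23a\partial_a\varphi+v\partial_v\varphi-\varphi+(1-\gamma)r(\eta)(a-c_0v^{2/3})\partial_a\varphi\Big]\der g=(1-\gamma)\langle\mathbb K[g],\varphi\rangle .
\end{equation}
\end{defi}

\subsection{The case $\mu>0$}

Our main result contains \cite[Theorem 2.3]{CV}.

\begin{teo}\label{mainthm}
Let $\mu,\alpha>0$ and assume (\ref{Kbound}) and (\ref{rbound}). For every $v_0>0$ there is a self-similar profile $g$ such that $M_{0,1}(g)=v_0$ and $M_{n,k}(g)<\infty$ for all $n,k\in\mathbb R$.
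\end{teo}

When $\alpha=0$ the number of small particles may be infinite. Following \cite[Definition 2.4]{CV}, one then uses $v\varphi$ as a test function.

\begin{defi}\label{def0}
Let $\alpha=0$. A measure $g\in\mathcal M_+^I$ is a \emph{self-similar profile} if $\int(a+v^\beta+v^{\beta+1})\der g<\infty$ and, for all $\varphi\in C^1_c((0,\infty)^2)$,
\begin{multline}\label{profile0}
\int v\Big[\tfrac23a\partial_a\varphi+v\partial_v\varphi+(1-\gamma)r(\eta)(a-c_0v^{2/3})\partial_a\varphi\Big]\der g\\
=(1-\gamma)\iint K(\eta,\eta')\,v\,\big[\varphi(\eta+\eta')-\varphi(\eta)\big]\der g\der g'.
\end{multline}
\end{defi}

The next statement contains \cite[Theorem 2.5]{CV}.

\begin{teo}\label{thm0}
Let $\mu>0$, $\alpha=0$, $\gamma\in(0,\frac23)$, and assume (\ref{Kbound}) and (\ref{rbound}). For every $v_0>0$ there is a self-similar profile $g$ such that $M_{0,1}(g)=v_0$ and $M_{n,k}(g)<\infty$ for all $n\ge0$ and $k\ge\gamma$.
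\end{teo}

\subsection{The case $\mu\le0$}

Here a large prefactor in the fusion rate takes the place of its growth.

\begin{teo}\label{thmneg}
Let $\mu\le0$, $\alpha>0$, and assume (\ref{Kbound}) and (\ref{rbound}). There is $\lambda>1$, depending only on $K_0,K_1,\alpha,\beta,\mu$, such that for every $v_0>0$ with $R_0\ge\lambda v_0$ there is a self-similar profile $g$ with $M_{0,1}(g)=v_0$.
\end{teo}

\begin{rmk}
This corresponds to \cite[Theorem 2.7]{CV}, where $\mu$ and $\alpha$ are fixed and the dependence of $\lambda$ is listed as $K_0,K_1,\gamma$. We do not claim that $\lambda$ is uniform in $\mu$ and $\alpha$.
\end{rmk}

\section{Existence of self-similar solutions when $\mu>0$}\label{main}

We describe a particle by its shape $s=a/(c_0v^{2/3})$ and its volume. Put
\[
x=(s,v)\in E:=[1,\infty)\times(0,\infty),\qquad \eta(x):=(c_0sv^{2/3},v),\qquad y=y(x):=sv^{-1/3}.
\]
Then $\eta(E)$ is the admissible region and $c_0y=a/v$. Define $x\oplus x'\in E$ by $\eta(x\oplus x')=\eta(x)+\eta(x')$, and set
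\[
\kappa(x,x'):=(1-\gamma)v_0K(\eta(x),\eta(x')),\qquad \rho(x):=(1-\gamma)r(\eta(x)).
\]
By (\ref{Kbound}) and (\ref{rbound}),
\begin{equation}\label{bounds}
v^{-\alpha}v'^\beta\lesssim\kappa\lesssim\min(v,v')^{-\alpha}\max(v,v')^{\beta},\qquad \rho\ge(1-\gamma)c_0^\mu R_0\,s^\mu v^{\gamma-1}.
\end{equation}
We look for $m\in\mathcal P(E)$ such that
\begin{equation}\label{tagged}
\int\big[\rho\,(s-1)\partial_s\psi+v\partial_v\psi\big]\der m=\iint\frac{\kappa}{v'}\big[\psi(x\oplus x')-\psi(x)\big]\der m\der m'
\end{equation}
for all $\psi\in C^1_c(E)$. These test functions need not vanish on $\{s=1\}$. The profile will be the image of $v_0v^{-1}m$ under $x\mapsto\eta(x)$.

For $R\ge2$ we truncate (\ref{tagged}) to the rectangle $E_R:=[1,R]\times[1/R,R]$. The kernels are left unchanged, and only the outcome of a collision is modified. For $x,x'\in E_R$ it becomes
\begin{equation}\label{J}
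J(x,x'):=\Big(\min\Big\{R,\;w^{1/3}\,\frac{vy+v'y'}{v+v'}\Big\},\;w\Big),\qquad w:=\min\{R,v+v'\}.
\end{equation}
The map $J$ is continuous and symmetric. It takes values in $E_R$, because $w\ge\max(v,v')$ gives $w^{1/3}y\ge1$ and $w^{1/3}y'\ge1$. Two more properties can be read off from (\ref{J}). First,
\begin{equation}\label{mean}
y(J(x,x'))\le\frac{vy+v'y'}{v+v'}.
\end{equation}
Second, $J(x,x')=x\oplus x'$ unless both of these points have a coordinate $\ge R$. Hence
\begin{equation}\label{exact}
\psi(J(x,x'))=\psi(x\oplus x')\quad\text{if $\psi$ is supported in }\{s<R,\ v<R\}.
\end{equation}
The truncated problem is to find $m\in\mathcal P(E_R)$ such that, for all $\psi\in C^1(E_R)$,
\begin{equation}\label{trunc}
\int\Big[\rho\,(s-1)\partial_s\psi+\Big(v-\frac1R\Big)\partial_v\psi\Big]\der m=\iint\frac{\kappa}{v'}\big[\psi(J(x,x'))-\psi(x)\big]\der m\der m'.
\end{equation}
Given such an $m$, we write
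\[
\nu:=v^{-1}m,\qquad N_k:=\int v^k\der\nu=\int v^{k-1}\der m .
\]
All the $N_k$ are finite, and $N_1=1$. By symmetry, the right-hand side of (\ref{trunc}) equals
\begin{equation}\label{sym}
\frac12\iint\kappa\,\big[(v+v')\psi(J(x,x'))-v\psi(x)-v'\psi(x')\big]\der\nu\der\nu'.
\end{equation}

Theorem \ref{mainthm} will follow from three propositions.

\begin{prop}\label{exist}
For every $R\ge2$, equation (\ref{trunc}) has a solution $m\in\mathcal P(E_R)$.
\end{prop}

\begin{prop}\label{volume}
Every solution of (\ref{trunc}) satisfies $N_k\lesssim1$ for all $k\ge\gamma$, and for all $k\in\mathbb R$ if $\alpha>0$. The constants do not depend on $\rho$.
\end{prop}

\begin{prop}\label{area}
Let $n\ge1$ and $B:=\{s<2\}\cup\{\rho<2\}$. Every solution of (\ref{trunc}) satisfies
\begin{equation}\label{B}
\int y^n\der m\le\frac32\int_By^n\der m.
\end{equation}
If $\mu>0$, then $\int y^n\der m\lesssim N_{1-n/3}+N_{1-n/3+n(1-\gamma)/\mu}$.
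\end{prop}

\subsection{Existence of solutions for the truncated problem}

\begin{proof}[Proof of Proposition \ref{exist}]
Put $q:=\kappa/v'$. Let $h\in(0,1)$ be so small that $h\rho\le1$ on $E_R$ and $hq\le1$ on $E_R^2$. Then
\[
T_hx:=\big(s-h\rho(x)(s-1),\;v-h(v-1/R)\big)
\]
maps $E_R$ continuously into itself. For $m\in\mathcal P(E_R)$, define $\Phi_h(m)\in\mathcal P(E_R)$ by
\[
\int\psi\der\Phi_h(m)=\iint\big[(1-hq)\,\psi(T_hx)+hq\,\psi(J(x,x'))\big]\der m\der m',\qquad\psi\in C(E_R).
\]
The integrand is continuous on $E_R^2$, so $\Phi_h$ is weakly continuous. By the Schauder--Tychonoff theorem it has a fixed point $m_h$. The identity $\Phi_h(m_h)=m_h$ can be written as
\[
\iint\Big[\frac{\psi(T_hx)-\psi(x)}h+q\,\big(\psi(J(x,x'))-\psi(T_hx)\big)\Big]\der m_h\der m_h'=0 .
\]
For $\psi\in C^1(E_R)$, this integrand converges uniformly on $E_R^2$ as $h\to0$, with limit
\[
-\rho\,(s-1)\partial_s\psi-(v-1/R)\partial_v\psi+q\,\big(\psi(J(x,x'))-\psi(x)\big).
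\]
Therefore any weak limit point of $m_h$ solves (\ref{trunc}).
\end{proof}

\subsection{Moment estimates for arbitrary powers of area and volume}

\begin{proof}[Proof of Proposition \ref{volume}]
The choice $\psi=v^{k-1}$ in (\ref{trunc}) gives
\begin{equation}\label{vk}
(k-1)\Big(N_k-\frac{N_{k-1}}R\Big)=\iint\kappa\,v\,\big(w^{k-1}-v^{k-1}\big)\der\nu\der\nu'.
\end{equation}
Let first $k\le\gamma$. We have $w\ge v$ everywhere, and $w\ge2v$ if $v\le\min(v',1)$. So (\ref{vk}) and (\ref{bounds}) yield
\[
\iint_{v\le\min(v',1)}v^{k-\alpha}v'^\beta\der\nu\der\nu'\lesssim N_k .
\]
On $\{1<v\le v'\}$ the same integrand is at most $vv'$, whose integral is $N_1^2=1$. Thus
\begin{equation}\label{low}
\iint_{v\le v'}v^{k-\alpha}v'^\beta\der\nu\der\nu'\lesssim1+N_k\qquad(k\le\gamma).
\end{equation}

\emph{The moment of order $\gamma$.} For $k=\gamma$, the integrand in (\ref{low}) is at least $(vv')^\gamma$. Hence $N_\gamma^2\lesssim1+N_\gamma$, and so $N_\gamma\lesssim1$. Since $\gamma\le1-\alpha\le1$, also $N_{1-\alpha}\le N_\gamma+N_1\lesssim1$.

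\emph{Large powers.} Let $k\ge2$. By the mean value theorem and (\ref{bounds}),
\[
\kappa\,v\,(w^{k-1}-v^{k-1})\lesssim\kappa\,vv'(v+v')^{k-2}\lesssim\min(v,v')^{1-\alpha}\max(v,v')^{k-1+\beta}.
\]
So (\ref{vk}) gives $N_k\lesssim N_{k-1}+N_{1-\alpha}N_{k-1+\beta}$. By Jensen's inequality for $m$, we have $N_j\le N_k^{(j-1)/(k-1)}$ for $1\le j\le k$. As $\beta<1$, it follows that $N_k\lesssim1$. Interpolation then bounds $N_k$ for all $k\ge\gamma$.

\emph{Small powers.} From $1=N_1^2\le N_\beta N_{2-\beta}$ we get $N_\beta\gtrsim1$. If $k\le\gamma$ and $v\le v'$, then $v^{k-\alpha}v'^\beta\ge v^\beta v'^{k-\alpha}$. The left-hand side of (\ref{low}) is therefore at least $\frac12N_{k-\alpha}N_\beta$, and
\[
N_{k-\alpha}\lesssim1+N_k\qquad(k\le\gamma).
\]
If $\alpha>0$, starting from $k=\gamma$ we obtain $N_{\gamma-j\alpha}\lesssim1$ for every $j\in\mathbb N$. Interpolation gives the remaining orders.
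\end{proof}

\begin{proof}[Proof of Proposition \ref{area}]
Take $\psi=y^n=s^nv^{-n/3}$ in (\ref{trunc}). By (\ref{mean}) and the convexity of $y\mapsto y^n$, the bracket in (\ref{sym}) is non-positive. Since $(v-1/R)\partial_v\psi\ge-\frac n3y^n$, we obtain
\[
\int\rho\,\Big(1-\frac1s\Big)y^n\der m\le\frac13\int y^n\der m .
\]
Outside $B$ we have $\rho\,(1-1/s)\ge1$. So the complement of $B$ carries at most one third of $\int y^n\der m$, which is (\ref{B}). If $\mu>0$, then (\ref{bounds}) shows that $s\lesssim1+v^{(1-\gamma)/\mu}$ on $B$. This gives the second claim.
\end{proof}

\subsection{Existence of self-similar profiles}\label{limit}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $R=2,3,\dots$, let $m_R$ solve (\ref{trunc}). We have $s^nv^k\le y^{2n}+v^{2k+2n/3}$ for $n\ge1$, and $s^n\le s$ for $n<1$. Hence Propositions \ref{volume} and \ref{area} give
\begin{equation}\label{all}
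\sup_R\int s^nv^k\der m_R<\infty\qquad\text{for all }n,k\in\mathbb R.
\end{equation}
The function $s+v+1/v$ has compact sublevel sets in $E$, so the sequence is tight. Along a subsequence, $m_R$ converges weakly to some $m\in\mathcal P(E)$, and $m_R\otimes m_R$ converges weakly to $m\otimes m$. By lower semicontinuity, all the moments in (\ref{all}) are finite for $m$.

Fix $\psi\in C_c^1(E)$. The left-hand side of (\ref{trunc}) converges to that of (\ref{tagged}). By (\ref{exact}), for large $R$ the right-hand side of (\ref{trunc}) equals $\iint F\der m_R\der m_R'$, where
\[
F(x,x'):=\frac{\kappa}{v'}\big[\psi(x\oplus x')-\psi(x)\big]
\]
is continuous and independent of $R$. By (\ref{Kbound}) and (\ref{all}), $F$ is bounded in $L^2(m_R\otimes m_R)$ uniformly in $R$. So $F$ is uniformly integrable, and $\iint F\der m_R\der m_R'\to\iint F\der m\der m'$. This proves (\ref{tagged}).

Let $g$ be the image of $v_0v^{-1}m$ under $x\mapsto\eta(x)$. Then $g\in\mathcal M^I_+$, $M_{0,1}(g)=v_0$, and all $M_{n,k}(g)$ are finite. Given $\varphi\in C_c^1((0,\infty)^2)$, put $\psi(x):=\varphi(\eta(x))/v$. Then $\psi\in C^1_c(E)$ and
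\begin{gather*}
v\partial_v\psi=\frac{\frac23a\partial_a\varphi+v\partial_v\varphi-\varphi}{v},\qquad (s-1)\partial_s\psi=\frac{(a-c_0v^{2/3})\partial_a\varphi}{v},\\
\varphi(\eta+\eta')-\varphi(\eta)-\varphi(\eta')=v\big[\psi(x\oplus x')-\psi(x)\big]+v'\big[\psi(x\oplus x')-\psi(x')\big].
\end{gather*}
By the symmetry of $K$, equation (\ref{tagged}) multiplied by $v_0$ is exactly (\ref{profile}).
\end{proof}

\section{Self-similar solutions when $\alpha=0$ or $\mu\le0$}\label{other}

Both cases use one more test function. Let $z:=vy=a/c_0$ and $Z_{n,k}:=\int z^nv^k\der\nu$. For $n\ge2$, take $\psi=z^n/v=v^{n-1}y^n$ in (\ref{trunc}). By (\ref{mean}), $(v+v')\psi(J(x,x'))\le(z+z')^n$. Since $(z+z')^n-z^n-z'^n\lesssim z^{n-1}z'+zz'^{n-1}$, formula (\ref{sym}) gives
\begin{equation}\label{zn}
\int\Big[n\rho\,\Big(1-\frac1s\Big)+\Big(\frac{2n}3-1\Big)\Big(1-\frac1{Rv}\Big)\Big]z^n\der\nu\lesssim Z_{n-1,\beta}Z_{1,-\alpha}+Z_{n-1,-\alpha}Z_{1,\beta}.
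\end{equation}
Both terms in the square bracket are non-negative.

\subsection{The case $\alpha=0$}

\begin{proof}[Proof of Theorem \ref{thm0}]
Let $m_R$ solve (\ref{trunc}) and put $n_0:=3(1-\gamma)>1$. Propositions \ref{volume} and \ref{area} bound $N_k$ for $k\ge\gamma$, as well as $\int y^{n_0}\der m_R$. In particular, $Z_{1,0}=\int y\der m_R\lesssim1$.

Fix $n\ge2$ and write $Z:=Z_{n,0}$. The bracket in (\ref{zn}) is at least $1$ outside $B$. On $B$ we have $z^n\lesssim v^{2n/3}(1+v^{n(1-\gamma)/\mu})$, whose integral with respect to $\nu$ is bounded. Hence
\[
Z\lesssim1+Z_{n-1,\gamma}+Z_{n-1,0}Z_{1,\gamma}.
\]
By H\"older's inequality,
\[
Z_{n-1,\gamma}\le Z^{1-\frac1n}N_{n\gamma}^{\frac1n},\qquad Z_{1,\gamma}\le Z^{\frac1n}N_{n\gamma/(n-1)}^{1-\frac1n},\qquad Z_{n-1,0}\le Z^{1-\frac1{n-1}}Z_{1,0}^{\frac1{n-1}}.
\]
So $Z\lesssim1+Z^{1-\frac1n}+Z^{1-\frac1{n(n-1)}}$, and therefore $Z\lesssim1$. For $n>0$ and $k\ge\gamma$, choose $p>1$ with $np\ge2$. Then $Z_{n,k}\le Z_{np,0}+N_{kp/(p-1)}\lesssim1$.

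The sequence $m_R$ is tight, because $y+v+v^{\gamma-1}$ has bounded integrals and compact sublevel sets. Let $m$ be a limit point and define $g$ as in Section \ref{limit}. It has the stated moments. Given $\varphi\in C^1_c((0,\infty)^2)$, take $\psi(x):=\varphi(\eta(x))$. Since $\varphi$ is Lipschitz, the function $F$ of Section \ref{limit} satisfies $|F|\lesssim(v^\gamma+v'^\gamma)(1+y')$. By H\"older's inequality, $F$ is bounded in $L^p(m_R\otimes m_R)$ for $1<p<n_0$. So (\ref{tagged}) holds for this $\psi$, and multiplying it by $v_0$ gives (\ref{profile0}).
\end{proof}

\subsection{The case $\mu\le0$}

Now we do not bound all solutions of (\ref{trunc}). Instead, we select a suitable one by a penalty which turns out to vanish.

\begin{proof}[Proof of Theorem \ref{thmneg}]
Let $D(s,v):=(s,\ell v)$ with $\ell^{1-\gamma}=v_0$. If $m$ solves (\ref{tagged}) with the coefficients $\rho(Dx)$ and $\ell^{-1}\kappa(Dx,Dx')$, then its image under $D$ solves (\ref{tagged}) with $\rho$ and $\kappa$. The new coefficients satisfy (\ref{bounds}) with $v_0$ replaced by $1$ and $R_0$ by $R_0/v_0$. We may thus assume that $v_0=1$ and $R_0\ge\lambda>1$. The constants below depend only on $K_0,K_1,\alpha,\beta,\mu$.

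Put $Y(m):=\int y^{3/2}\der m$ and $\delta:=1/(4+4|\mu|)$. We claim that there is $C_*\ge1$ with the following property. If $m$ solves (\ref{trunc}) with $\rho$ replaced by $\rho+\theta$, for a constant $\theta\ge0$, then $Y=Y(m)$ satisfies
\begin{equation}\label{gap}
Y\le C_*\big(1+\lambda^{-\delta}Y^{4/3}\big),\qquad\text{and}\qquad Y\le C_*\ \text{ if }\theta\ge2 .
\end{equation}
Indeed, all $N_k$ are bounded, so the set $\{s<2\}$ makes a bounded contribution to (\ref{B}). If $\theta\ge2$, this set is all of $B$, and the second bound follows. In general, on the rest of $B$ we have $\lambda\lesssim s^{|\mu|}v^{1-\gamma}$. There, with $p:=\delta(1-\gamma)-\frac12$,
\[
y^{3/2}\lesssim\lambda^{-\delta}s^{7/4}v^p\le\lambda^{-\delta}\big(s^2v^{1/3}+v^{8p-7/3}\big).
\]
Hence $Y\lesssim1+\lambda^{-\delta}Z_{2,0}$. Since $s\le R$, we have $Z_{2,-1}/R\le Z_{1,-1/3}$. So (\ref{zn}) with $n=2$ gives
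\[
Z_{2,0}\lesssim Z_{1,-1/3}+Z_{1,-\alpha}Z_{1,\beta}\lesssim1+Y^{4/3},
\]
where we used $Z_{1,k}=\int yv^k\der m\le Y^{2/3}N_{3k+1}^{1/3}$. This proves (\ref{gap}).

Choose $\lambda$ with $\lambda^\delta\ge(2C_*+2)^{4/3}$, and let $\theta(m):=\max\{Y(m)-2C_*,0\}$. This function is bounded and weakly continuous on $\mathcal P(E_R)$. In the proof of Proposition \ref{exist}, replace $\rho$ by $\rho+\theta(m)$. The map $T_h$ then depends continuously on $m$ in the uniform norm, so that proof still applies. It yields a solution $m_R$ of (\ref{trunc}) with $\rho$ replaced by $\rho+\theta(m_R)$.

If $Y(m_R)\ge2C_*+2$, then $\theta(m_R)\ge2$, which contradicts the second bound in (\ref{gap}). So $Y(m_R)<2C_*+2$, and the first bound improves this to $Y(m_R)\le2C_*$. Thus $\theta(m_R)=0$, and $m_R$ solves (\ref{trunc}) itself.

The bounds on $Y(m_R)$ and on all $N_k$ make the sequence $m_R$ tight. The rest of the argument in Section \ref{limit} uses only the moments in $v$, and it gives the required profile.
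\end{proof}

\end{document}
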